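\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\tors}[1]{{#1}_{\rm tors}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Small points and free abelian groups via quadratic points]{Small points and free abelian groups\\ via quadratic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be the multiplicative group or an elliptic curve over a number field $K$. Grizzard, Habegger, and Pottmeyer showed, under a restriction in the elliptic case, that there is an algebraic extension $F/K$ for which $\cG(F)$ is free abelian modulo torsion and yet has points of arbitrarily small positive height. We give a short proof by adjoining division points of quadratic points. It treats all cases at once, removes the restriction, and always yields a finite torsion subgroup.
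\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All algebraic extensions of $\QQ$ are taken inside one algebraic closure $\QQbar$. For an abelian group $A$ we write $\tors{A}$ for its torsion subgroup, and we say that $A$ is free modulo torsion if $A/\tors{A}$ is free abelian. The multiplicative group of a number field has this property, and so does the group of points of an elliptic curve over a number field. It survives in many infinite extensions. Early results of this kind are due to Iwasawa \cite{Iwasawa} and May \cite{May}; for recent ones see Asayama and Taguchi \cite{AT}.

From now on $K$ is a number field and $\cG$ is either $\GG_m$ or an elliptic curve $E$ over $K$. We write the group law \emph{additively in both cases}, and $\cG[n]$ is the kernel of multiplication by $n$ on $\cG(\QQbar)$. Let $\hh:\cG(\QQbar)\to[0,\infty)$ be the absolute logarithmic Weil height in the first case and the N\'eron-Tate height in the second. It vanishes exactly at the torsion points, and $\hh(nQ)$ equals $n\hh(Q)$, respectively $n^2\hh(Q)$, for all integers $n\ge1$; see \cite[\S 1.5]{BG} and \cite[Theorem VIII.9.3]{Silverman}.

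Following Bombieri and Zannier \cite{BZ}, an algebraic extension $F$ of $K$ is said to have the Bogomolov property with respect to $\cG$ if the positive values of $\hh$ on $\cG(F)$ are bounded away from zero. By a theorem of Lawrence \cite{Lawrence} and Zorzitto \cite{Zorzitto} this forces $\cG(F)$ to be free modulo torsion, cf.\ \cite[Proposition 1.1]{GHP}.

Grizzard, Habegger, and Pottmeyer \cite[Theorem 1.2]{GHP} found an extension $F/K$ violating the converse in three cases: for $\GG_m$, for elliptic curves with complex multiplication (CM) over $K$, and for elliptic curves without CM when $K=\QQ$. In the last case they also showed that $\tors{\cG(F)}$ is finite. The following theorem contains all of these assertions.

\begin{theorem}\label{thm:main}
Let $K$ be any number field, and let $\cG$ be $\GG_m$ or any elliptic curve over $K$. Then $K$ has an algebraic extension $F$ such that
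\begin{enumerate}
\item $\cG(F)/\tors{\cG(F)}$ is free abelian,
\item $\tors{\cG(F)}$ equals the finite group $\tors{\cG(K)}$, and
\item $F$ fails the Bogomolov property with respect to $\cG$.
\end{enumerate}
\end{theorem}

The argument in \cite{GHP}, the only earlier one known to us, starts from a large Galois extension of $K$ and then looks for small points in it. Freeness is deduced from Serre's open image theorem, the subgroup structure of ${\rm GL}_2$, and height lower bounds in abelian extensions. The small points require Galois groups computed by Osada and Abhyankar, Hilbert irreducibility over cyclotomic fields, and Elkies's theorem on supersingular primes. In return one learns that a specific Galois extension is a counterexample \cite[Propositions 3.1 and 4.3]{GHP}. Our field is a different one, and we make no claim about theirs.

We use none of these tools. Besides the height properties above, we need only the Mordell-Weil Theorem, Dirichlet's $S$-Unit Theorem, and the injectivity of good reduction on torsion of order prime to the residue characteristic.

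The field $F$ is the union of a tower of number fields. To pass from one field $L$ to the next, we write down a quadratic point $P$ which is conjugate to $-P$ and whose field of definition ramifies at two large primes $p$ and $q$. We then adjoin a point $Q$ with $nQ=P$, where $n$ is large and odd, so that $Q$ has small height. The danger is that $L(Q)$ might also contain new division points of the points constructed earlier. But division of an earlier point by a prime is unramified at $p$ or at $q$. On the other hand, for a suitable choice of $Q$, every non-trivial subextension of $L(Q)/L$ ramifies at both. This comes down to the fact that a product of two reflections is a translation, and it does not require knowing the degree of $Q$. The group theory is in Section \ref{sec:groups} and the construction is in Section \ref{sec:small}.

Several ingredients are borrowed. Towers in which a new prime ramifies at each step were used by Widmer \cite{Widmer}, and Pazuki, Technau, and Widmer \cite{PTW} used radical towers of this kind to violate the Bogomolov property for $\GG_m$. Frey and Jarden \cite{FJ} used quadratic points with rational abscissa to make the rank of an elliptic curve grow. Lemma \ref{lem:chain} is the usual argument behind Pontryagin's freeness criterion, and Lemma \ref{lem:unram} is a standard step towards the weak Mordell-Weil Theorem. Lemma \ref{lem:reflect} is an elementary relative of the Frattini argument and of the use of Sah's lemma in Kummer theory, cf.\ Ribet \cite{Ribet}. We prove all three lemmas in full.

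%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Lemmas on Groups}\label{sec:groups}

\subsection{A Criterion for Freeness}

As in \cite{GHP}, we call a subgroup $B$ of an abelian group $A$ \emph{pure} in $A$ when $A/B$ has no non-zero element of finite order. In that case $B$ contains $\tors{A}$.

\begin{lemma}\label{lem:chain}
Let the abelian group $A$ be the union of finitely generated subgroups $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$, each pure in the next. Then $A/\tors{A}$ is free abelian and $\tors{A}=\tors{(\Gamma_1)}$.
\end{lemma}

\begin{proof}
The quotient $\Gamma_{i+1}/\Gamma_i$ is finitely generated and torsion-free, hence free. So $\Gamma_{i+1}=\Gamma_i\oplus\Lambda_i$ with $\Lambda_i$ free, and $A=\Gamma_1\oplus\Lambda_1\oplus\Lambda_2\oplus\cdots$. Both claims follow.
\end{proof}

\subsection{Reflections}

In the next lemma it is important that a single point $Q$ works for all fields $\Omega$.

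\begin{lemma}\label{lem:reflect}
Let $L\supseteq K$ be a number field and let $n\ge1$ be odd. Suppose that $P\in\cG(\QQbar)$ has exactly two conjugates over $L$, namely $P$ and $-P$. Then there is $Q\in\cG(\QQbar)$ with $nQ=P$ such that $L(Q)\cap\Omega=L$ for every Galois extension $\Omega/L$ satisfying
\begin{equation}\label{eq:Omega}
\cG[n]\subseteq\cG(\Omega)\quad\text{and}\quad P\notin\cG(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Put $G=\Gal(\QQbar/L)$ and define the character $\chi:G\to\{\pm1\}$ by $\tau P=\chi(\tau)P$. The set $X=\{Z\in\cG(\QQbar): nZ=P\}$ is a coset of $\cG[n]$, and $G$ acts on it by the twisted rule
\[
\tau*Z=\chi(\tau)\,\tau Z.
\]

Call $\rho\in G$ a \emph{reflection} if $\chi(\rho)=-1$ and $\rho$ fixes $\cG[n]$ pointwise. For such $\rho$ we have $\rho*(Z+T)=\rho*Z-T$ for all $Z\in X$ and $T\in\cG[n]$. So $Z+T$ is fixed under the twisted action if and only if $2T=\rho*Z-Z$. As $n$ is odd, there is exactly one fixed point $C_\rho\in X$, which we call the \emph{center} of $\rho$, and
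\begin{equation}\label{eq:reflection}
\rho*Z=2C_\rho-Z\quad\text{for all } Z\in X.
\end{equation}
If $\tau\in G$, then $\tau\rho\tau^{-1}$ is a reflection with center $\tau*C_\rho=\pm\tau C_\rho$. Hence the set
\[
Y=\{\pm C_\rho:\ \rho\text{ a reflection}\}
\]
is stable under the ordinary action of $G$. Let $Q$ be any center. (If there are no reflections, then no $\Omega$ satisfies \eqref{eq:Omega}, and any $Q\in X$ will do.)

Now let $\Omega$ be as in the statement. The subgroup $H=\Gal(\QQbar/\Omega)$ is normal in $G$, and by \eqref{eq:Omega} it contains a reflection $\sigma$. We claim that $Y$ is a single orbit for the ordinary action of $H$. Indeed, for any reflection $\rho$ the commutator $\gamma=\rho\sigma\rho^{-1}\sigma^{-1}$ lies in $H$ and has $\chi(\gamma)=1$. By \eqref{eq:reflection},
\[
\gamma Z=\gamma*Z=Z+4(C_\rho-C_\sigma)\quad\text{for all }Z\in X.
\]
Choose $k\ge1$ with $4k\equiv1\pmod n$. Since $C_\rho-C_\sigma\in\cG[n]$, we obtain $\gamma^kC_\sigma=C_\rho$. Since $\sigma C_\sigma=-C_\sigma$, we also obtain $\gamma^k\sigma C_\sigma=-C_\rho$. This proves the claim.

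For every $\tau\in G$ both $Q$ and $\tau Q$ lie in $Y$, so $\tau$ agrees on $L(Q)$ with some element of $H$. Thus all of $G$ fixes $L(Q)\cap\Omega$ pointwise, and this field is $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Points on $\GG_m$ and on Elliptic Curves}\label{sec:small}

\subsection{Adjoining One Small Point}

In this subsection $L\supseteq K$ is a number field and $\Gamma$ is a finitely generated subgroup of $\cG(L)$. For a prime number $p$ let $\Omega_p$ be the maximal algebraic extension of $L$ that is unramified at all places above $p$. It is Galois over $L$, and it is the common fixed field of the inertia groups $I_w\subseteq\Gal(\QQbar/L)$ of all places $w$ of $\QQbar$ above $p$.

\begin{lemma}\label{lem:unram}
The following holds for every sufficiently large prime $p$. If $R\in\cG(\QQbar)$ and $mR\in\Gamma$ for an integer $m\ge1$ prime to $p$, then $R\in\cG(\Omega_p)$.
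\end{lemma}

\begin{proof}
Let $w$ be a place of $\QQbar$ above $p$. If $\cG=E$, we take $p$ so large that $E$ has good reduction at all places above $p$. If $\cG=\GG_m$, we take $p$ so large that a finite set of generators of $\Gamma$ consists of units at all these places; then $R$ and its conjugates over $L$ are units at $w$ too. In either case we may reduce these points modulo $w$. Reduction is injective on $\cG[m]$. For $E$ this is \cite[Proposition VII.3.1(b)]{Silverman}, and for $\GG_m$ it holds because $t^m-1$ is separable modulo $p$.

Let $\iota\in I_w$. The point $\iota R-R$ lies in $\cG[m]$ because $mR\in\cG(L)$. It reduces to the neutral element because $\iota$ acts trivially on the residue field. Hence $\iota R=R$.
\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $\Gamma$ is pure in $\cG(L)$, and let $\epsilon>0$. There is $Q\in\cG(\QQbar)$ with $0<\hh(Q)<\epsilon$ such that $\Gamma$ is pure in $\cG(L(Q))$.
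\end{proposition}

\begin{proof}
Choose distinct primes $p,q>3$ which are unramified in $L$ and large enough for Lemma \ref{lem:unram}, and put $d=pq$. In the elliptic case fix an equation $y^2=x^3+ax+b$ for $E$ with $a$ and $b$ in the ring of integers of $K$. Define
\[
P=\frac{1+\sqrt d}{1-\sqrt d}\quad\text{if }\cG=\GG_m,
\qquad
P=\left(\frac1d,\ \sqrt{\frac{1+ad^2+bd^3}{d^3}}\right)\quad\text{if }\cG=E.
\]
In both cases the displayed square root generates $L(P)$ over $L$, and changing its sign replaces $P$ by its inverse in $\cG$. Let $w$ be a valuation of $\QQbar$ with $w(p)=1$. It takes only integer values on $\Omega_p^*$, whereas the square root has valuation $1/2$ or $-3/2$. So $P\notin\cG(\Omega_p)$, and likewise $P\notin\cG(\Omega_q)$. In particular $P\notin\cG(L)$, and $P$ has exactly the two conjugates $P$ and $-P$ over $L$.

Let $n$ be a power of $3$ with $\hh(P)<n\epsilon$. By Lemma \ref{lem:unram} the points of $\cG[n]$ are defined over $\Omega_p$ and over $\Omega_q$. Hence Lemma \ref{lem:reflect} gives a point $Q$ with $nQ=P$ and
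\begin{equation}\label{eq:disjoint}
L(Q)\cap\Omega_p=L(Q)\cap\Omega_q=L.
\end{equation}
Its height satisfies $\hh(Q)\le\hh(P)/n<\epsilon$.

To prove purity it suffices to show that $\cG(L(Q))/\Gamma$ has no element of prime order. So let $R\in\cG(L(Q))$ satisfy $\ell R\in\Gamma$ for a prime $\ell$. Exchanging $p$ and $q$ if necessary, we may assume $\ell\ne p$. Then $R\in\cG(\Omega_p)$ by Lemma \ref{lem:unram}, and so $R\in\cG(L)$ by \eqref{eq:disjoint}. As $\Gamma$ is pure in $\cG(L)$, we get $R\in\Gamma$, as required.

Finally, purity shows that every torsion point of $\cG(L(Q))$ lies in $\Gamma\subseteq\cG(L)$. But $nQ=P\notin\cG(L)$. Therefore $Q$ has infinite order and $\hh(Q)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We define number fields $K=K_1\subseteq K_2\subseteq\cdots$ recursively. Suppose that $K_i$ is given. If $\cG=E$, put $\Gamma_i=E(K_i)$. If $\cG=\GG_m$, let $\Gamma_i$ be the group of those elements of $K_i^*$ which are units at all finite places of residue characteristic greater than $i$. The group $\Gamma_i$ is finitely generated, by the Mordell-Weil Theorem \cite[Theorem VIII.6.7]{Silverman} or by Dirichlet's $S$-Unit Theorem \cite[\S 1.5]{BG}. It is pure in $\cG(K_i)$; for $\GG_m$ this is because a root of a unit is a unit. Proposition \ref{prop:step} provides a point $Q_i$ with
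\begin{equation}\label{eq:small}
0<\hh(Q_i)<1/i
\end{equation}
such that $\Gamma_i$ is pure in $\cG(K_{i+1})$, where $K_{i+1}=K_i(Q_i)$.

Let $F=\bigcup_i K_i$. By definition the groups $\Gamma_i$ form an increasing chain. Their union is $\cG(F)$, where for $\GG_m$ we use that a non-zero algebraic number is a unit at all places of large residue characteristic. Each $\Gamma_i$ is pure in $\Gamma_{i+1}$, since $\Gamma_{i+1}\subseteq\cG(K_{i+1})$. As $\Gamma_1\subseteq\cG(K)$, Lemma \ref{lem:chain} gives parts (1) and (2). Part (3) follows from \eqref{eq:small}. \qed

\subsection{An Open Problem}

Unlike the fields in \cite{GHP}, our $F$ is not Galois over $K$. Indeed, a non-zero multiple of $Q_i$ is fixed up to sign by every $\tau\in\Gal(\QQbar/K)$, so one of the two points $\tau Q_i\pm Q_i$ is torsion. If $F/K$ were Galois, this point would lie in $\tors{\cG(K)}$ by part (2) of Theorem \ref{thm:main}. The $Q_i$ would then have bounded degree, and \eqref{eq:small} would contradict Northcott's Theorem. Our method therefore leaves the following question unanswered.

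\begin{question}
Given an arbitrary elliptic curve over a number field $K$, is there a Galois extension $F/K$ with the three properties in Theorem \ref{thm:main}?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
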